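\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\AAA{\mathbb{A}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calO{\mathcal{O}}
\newcommand\calE{\mathcal{E}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bff{\mathbf{f}}
\newcommand\one{\mathbf{1}}
\newcommand\ophi{\overline{\varphi}}
\newcommand\otheta{\overline{\theta}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\FaIsoc}{\mathit{F^a}-Isoc}
\DeclareMathOperator{\FaIsocd}{\mathit{F^a}-Isoc^{\dagger}}

\begin{document}

\title{An elementary proof of full faithfulness for overconvergent
$F$-isocrystals}
\author{Claude}
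\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Kedlaya's theorem that, on a smooth variety over
any field of characteristic $p>0$, overconvergent $F$-isocrystals form a
full subcategory of convergent $F$-isocrystals. The proof uses neither the
$p$-adic local monodromy theorem nor de~Jong's reverse slope filtration.
Its main tool is a Riesz decomposition for compact semilinear operators,
which we prove from first principles.
\end{abstract}

\section{Introduction}

A smooth variety in characteristic $p$ carries two kinds of $p$-adic local
systems. Convergent $F$-isocrystals are differential equations with
Frobenius structure on a $p$-adic lift of the variety. Overconvergent
$F$-isocrystals are required to extend slightly past the boundary of the
lift. The first kind is closer to crystalline cohomology and $p$-divisible
groups, while the second has finite dimensional cohomology. To move between
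them, one needs to know that a convergent morphism between overconvergent
objects is itself overconvergent.

This was conjectured by Tsuzuki \cite{tsu2} and proved by Kedlaya
\cite[Theorem~1.1]{ked-ff}; our purpose is to give a simpler proof. Let $k$
be any field of characteristic $p>0$, and let $\calO$ be a complete discrete
valuation ring with residue field $k$ and fraction field $K$ of
characteristic $0$. Fix $q = p^a$ with $a>0$ and an endomorphism $\sigma$ of
$\calO$ lifting the $q$-th power map. Write $\FaIsoc(X/K)$ and
$\FaIsocd(X/K)$ for the resulting categories of convergent and
overconvergent $F^a$-isocrystals on $X$.

\begin{theorem}[Kedlaya] \label{thm:main}
For every smooth separated $k$-scheme $X$ of finite type, the functor
$j^*: \FaIsocd(X/K) \to \FaIsoc(X/K)$ that forgets overconvergence is fully
faithful.
\end{theorem}

The unit-root case is due to Tsuzuki \cite{tsu1, tsu2} and \'Etesse
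\cite{et}. Kedlaya deduces the general case from a local theorem over
$k((t))$, whose proof is modelled on work of de~Jong \cite{dej} and has two
halves. One half finds a rank one submodule, using the reverse slope
filtration over a ring lifting the algebraic closure of $k((t))$. The other
splits off this submodule, using the local monodromy theorem of Andr\'e
\cite{andre}, Mebkhout \cite{meb} and Kedlaya \cite{ked-mono}. The later
accounts known to us (see \cite[Chapter~20]{ked-book} and
\cite[Section~5]{ked-notes}) also rest on de~Jong's method.

We bypass the local theorem, which we do not reprove, and work on the affine
line, where Dwork's operator $\psi$ is compact. As in \cite{dej, ked-ff}, we
replace a morphism by the module $M$ spanned by its matrix entries. This is
a module of power series, of some rank $r$ over the overconvergent series.
The coefficients of $f \in M$ are the constant terms of the series
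$t^{-i}f$. So it is enough to show that the constant term is a bounded
functional on $M[1/t]$, when coordinates in a basis of $M$ are measured on a
circle $|t| = \rho > 1$. We construct this functional from a finite rank
spectral projector of Frobenius. The construction can fail only if, on the
circle, the module contains an element behaving like $(\log t)^r$, and rank
$r$ is too small for that.

Apart from formal properties of isocrystals, recalled in
Section~\ref{sec:def}, we use only textbook facts such as Weierstrass
preparation and the Hahn--Banach theorem. In particular we do not need the
Dieudonn\'e--Manin classification, any structure theory of Frobenius or
differential modules over the Robba ring, or the theorem of Quillen--Suslin
type in \cite{ked-ff}.

Several ingredients are borrowed. The operator $\psi$, and the truncated
Frobenius on series in $t^{-1}$, come from Dwork's theory and its dual
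\cite{dwork1, dwork2}. Section~\ref{sec:riesz} is a semilinear version of
part of Serre's Riesz theory \cite{serre}. The passage from the line to a
general variety in Section~\ref{sec:global} follows
\cite[Section~7]{ked-ff}. What we believe to be new is the one variable
argument of Sections~\ref{sec:log} and~\ref{sec:line}.

\section{Definitions and notations} \label{sec:def}

Let $\pi$ be a uniformizer of $\calO$, and normalize the absolute value by
$|p| = 1/p$, so that $|K^\times| \subset p^{\QQ}$. Since $\sigma$ fixes $p$
and preserves units, it extends to an isometric endomorphism of $K$.

Let $T = K\langle t_1, \dots, t_d \rangle$ be the ring of series
$\sum_I c_I t^I$ with $c_I \to 0$. Let $T^\dagger$ be the subring of series
with $|c_I| = O(s^{-|I|})$ for some $s>1$, where $|I| = I_1 + \dots + I_d$.
Both rings are stable under the derivations
$\partial_i = \partial/\partial t_i$ and under the Frobenius lift
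\[
\varphi\Big(\sum_I c_I t^I\Big) = \sum_I \sigma(c_I) t^{qI}.
\]
We call a $T^\dagger$-submodule $M$ of $T$ \emph{admissible} if it is
finitely generated, stable under $\varphi$ and the $\partial_i$, and
generated by $\varphi(M)$. Our goal is to show that admissible modules are
contained in $T^\dagger$.

Banach spaces over $K$ have ultrametric norms. By an \emph{operator} we mean
a bounded additive map that is semilinear for some isometric automorphism of
$K$. An operator $u$ on a Banach space $V$ with closed unit ball $B$ is
\emph{compact} if the $\calO$-module $(uB + \pi^m B)/\pi^m B$ has finite
length for every $m \geq 1$. Bounded $\calO$-submodules of finite
dimensional spaces are finitely generated, so a norm limit of operators of
finite rank is compact.

For $\calE$ a convergent or overconvergent $F^a$-isocrystal on $X$, let
$H^0_F(X, \calE)$ be the group of morphisms from the unit object to $\calE$.
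We use the following formal properties, which also underlie
\cite[Section~7]{ked-ff}. See \cite[Chapter~2]{ber} or \cite{lestum} for (a)
and (c), and \cite[Section~5.1]{tsu2} for (b).
\begin{enumerate}
\item[(a)] Both categories have internal Homs, which $j^*$ preserves, and
$\Hom(\calE_1, \calE_2) = H^0_F(X, \mathcal{H}om(\calE_1, \calE_2))$. In
both categories, $U \mapsto H^0_F(U, \calE)$ is a Zariski sheaf on $X$.
\item[(b)] For $g: X \to Y$ finite \'etale, both categories have a direct
image $g_*$ with $H^0_F(X, \calE) = H^0_F(Y, g_* \calE)$. The functors $g_*$
and these identifications are compatible with $j^*$.
\item[(c)] An object $\calE$ of $\FaIsocd(\AAA^d/K)$ is given by a finite
projective $T^\dagger$-module $E$ with an integrable connection $\nabla$ and
a $\varphi$-semilinear map $F$ inducing a horizontal isomorphism
$\varphi^* E \to E$. The groups $H^0_F(\AAA^d, \calE)$ and
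$H^0_F(\AAA^d, j^* \calE)$ consist of the solutions of $\nabla v = 0$,
$Fv = v$ in $E$ and in $E \otimes_{T^\dagger} T$, respectively.
\end{enumerate}

\section{Splitting a compact operator} \label{sec:riesz}

In this section we split a compact operator into a finite dimensional part
and a topologically nilpotent part. Serre \cite{serre} treats linear
operators using Fredholm determinants. These are not available for
semilinear operators, so we count lengths instead.

Let $u$ be a compact operator on a Banach space $V$ with closed unit ball
$B$. Rounding the norm up, we may assume that it takes values in $|K|$. Call
a finite dimensional subspace \emph{expanding} if $u$ maps it bijectively to
itself and the powers $u^{-n}$, for $n \geq 0$, are uniformly bounded on it.
In this section a bar denotes closure.

\begin{lemma} \label{lem:rank}
If $\Lambda \subseteq B$ is an $\calO$-submodule with
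$\Lambda \subseteq \overline{u\Lambda}$, then $K\Lambda$ is expanding. The
dimensions of the expanding subspaces of $V$ are bounded.
\end{lemma}
\begin{proof}
Let $\nu$ be the length of $(uB + \pi B)/\pi B$. Fix $n$ and put
$B_i = \pi^{n-i} u^i B$ for $0 \leq i \leq n$. Each $(B_{i+1} + B_i)/B_i$ is
the image of $(uB + \pi B)/\pi B$ under $\pi^{n-i-1}u^i$, so
$(B_n + B_0)/B_0$ has length at most $n\nu$. Since
$\Lambda \subseteq \overline{u^n \Lambda} \subseteq B_n + B_0$, the image of
$\Lambda$ in $B/\pi^n B$ has length at most $n\nu$. On the other hand, the
image of a free submodule of rank $h$ has length $nh + O(1)$ as
$n \to \infty$. Hence $\dim K\Lambda \leq \nu$.

It follows that $\Lambda$ is finitely generated, so $u\Lambda$ is closed and
$\Lambda \subseteq u\Lambda$. By comparing dimensions, $u$ is a bijection of
$K\Lambda$, and $u^{-1}$ preserves the lattice $\Lambda$. Thus $K\Lambda$ is
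expanding. Finally, every expanding subspace $U$ arises in this way, from
$\Lambda = \{v \in U: u^{-n} v \in B \text{ for all } n \geq 0\}$.
\end{proof}

The next proof uses a chain of lattices like those in Willis's theory of
tidy subgroups \cite{willis}, together with the usual proof of Chevalley's
lemma on decreasing sequences of submodules.

\begin{lemma} \label{lem:nil}
If $V$ has no nonzero expanding subspace, then $\|u^n\| \to 0$.
\end{lemma}
\begin{proof}
Define a decreasing sequence of closed submodules by $\Lambda_0 = B$ and
$\Lambda_{n+1} = B \cap \overline{u\Lambda_n}$, and let $\Lambda$ be its
intersection. For fixed $m$, the images of $\Lambda_1, \Lambda_2, \dots$ in
$B/\pi^m B$ have finite length, so they stabilize at some $S_m$. The maps
$S_{m+1} \to S_m$ are surjective. As $B$ is complete and the $\Lambda_n$ are
closed, we have $\varprojlim S_m = \Lambda$. So $\Lambda$ maps onto each
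$S_m$; that is,
\[
\Lambda_n \subseteq \Lambda + \pi^m B \qquad \text{for $n$ large in terms
of $m$}.
\]
Therefore $\Lambda \subseteq \overline{u\Lambda + \pi^m uB}$ for all $m$,
whence $\Lambda \subseteq \overline{u\Lambda}$. By Lemma~\ref{lem:rank},
$\Lambda = 0$, and so $\Lambda_h \subseteq \pi B$ for some $h \geq 1$.

If $v, uv, \dots, u^h v$ all lie in $B$, then
$u^h v \in \Lambda_h \subseteq \pi B$. By scaling,
$\|u^h v\| \leq |\pi| \max_{0 \leq i \leq h} \|u^i v\|$ for all $v \in V$,
and the term $i=h$ may be dropped from the maximum. Thus
$\|u^{n+h}\| \leq |\pi| \max_{0 \leq i < h} \|u^{n+i}\|$ for all $n$, which
gives the claim.
\end{proof}

\begin{prop}[after Serre] \label{prop:riesz}
There is a decomposition $V = V' \oplus V''$ into closed $u$-stable
subspaces such that $V'$ is expanding and $\|u^n|_{V''}\| \to 0$.
\end{prop}
\begin{proof}
Let $V'$ be an expanding subspace of maximal dimension. The preimage in $V$
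of an expanding subspace of $V/V'$ is expanding. Indeed, $u$ is bijective on
it, and $u^{-1}$ is block triangular with power bounded diagonal blocks,
hence is power bounded by the ultrametric inequality. So Lemma~\ref{lem:nil}
applies to the compact operator induced on $V/V'$, whose powers therefore
tend to $0$.

By Hahn--Banach, valid because $K$ is discretely valued, there is a bounded
linear projection $P: V \to V'$. The maps $P_n = u^{-n} P u^n$ are also
linear projections onto $V'$, and
\[
P_{n+1} - P_n = u^{-n-1} (Pu - uP) u^n.
\]
This tends to $0$ in norm because $Pu - uP$ factors through $V/V'$. The
limit of the $P_n$ is a bounded projection onto $V'$, and it commutes with
$u$ because $u P_{n+1} = P_n u$. Take $V''$ to be its kernel.
\end{proof}

\begin{cor} \label{cor:proj}
One can attach to each compact operator $u$ on a Banach space $V$ a bounded
linear projector $e_u$ of finite rank, commuting with $u$, such that:
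\begin{enumerate}
\item[(i)] the powers $u^n$, for $n \geq 0$, are uniformly bounded on
$e_u V$;
\item[(ii)] every vector fixed by $u$ lies in $e_u V$;
\item[(iii)] if $u, w$ are compact and $D$ is a bounded linear map with
$Dw = uD$, then $D e_w = e_u D$.
\end{enumerate}
\end{cor}
\begin{proof}
In Proposition~\ref{prop:riesz}, $V''$ is the set of $v$ with
$u^n v \to 0$, and $V'$ is the set of $v$ for which there is a bounded
sequence $(v_n)$ with $u^n v_n = v$. Hence fixed vectors lie in $V'$, and
bounded intertwining maps respect both summands. Now apply the proposition a
second time, to $u^{-1}$ acting on $V'$, and let $V_0 \subseteq V'$ be the
expanding summand so obtained. Let $e_u$ be the composite of the projections
$V \to V' \to V_0$. Then (i) holds by construction, while (ii) and (iii)
follow by applying the preceding remark to each of the two decompositions.
\end{proof}

\section{Excluding a logarithm} \label{sec:log}

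In this section and the next, we assume that $d=1$ and that $\sigma$ is
bijective, and we fix a nonzero admissible module $M \subseteq T$. We attach
two compact operators to $M$, and use the first to prove a nonvanishing
statement about the second.

On $K((t))$ we have the Frobenius $\varphi$, the derivation
$\theta = t\,d/dt$, the constant term $\ct(\sum c_i t^i) = c_0$, and Dwork's
operator
\[
\psi\Big(\sum_i c_i t^i\Big) = \sum_i \sigma^{-1}(c_{qi}) t^i.
\]
They satisfy
\begin{equation} \label{eq:comm}
\theta \varphi = q \varphi \theta, \qquad \psi \theta = q \theta \psi,
\qquad \psi(x \varphi(y)) = \psi(x) y.
\end{equation}
For $s>1$, put $|\sum c_i t^i|_s = \sup_i |c_i| s^i$, and let $A_s$ be the
ring of power series with $|c_i| s^i \to 0$. Then
$T^\dagger = \bigcup_{s>1} A_s$.

By Weierstrass preparation, every element of $T^\dagger$ is a polynomial
times a unit, so $T^\dagger$ is a principal ideal domain. Thus $M$ has a
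basis $f_1, \dots, f_r$ with $r \geq 1$, which we write as a column $\bff$.
Admissibility gives matrices $G, \Phi$ over $T^\dagger$, with $\Phi$
invertible, such that
\[
d\bff/dt = G\bff, \qquad \varphi(\bff) = \Phi \bff.
\]
For a row vector $\ba$ over $T^\dagger[1/t]$, we then have
\begin{equation} \label{eq:coord}
\begin{gathered}
\theta(\ba\bff) = (\theta \ba + t \ba G)\bff, \qquad
\varphi(\ba\bff) = \varphi(\ba) \Phi \bff, \\
\psi(\ba\bff) = \psi(\ba \Phi^{-1}) \bff.
\end{gathered}
\end{equation}
Fix $\rho>1$ with $\rho \notin p^{\QQ}$ such that $G$, $\Phi$ and
$\Phi^{-1}$ have entries in $A_{\rho^q}$. Put
\[
M_\rho = A_\rho f_1 \oplus \dots \oplus A_\rho f_r \subseteq M, \qquad
\|\ba \bff\| = |\ba|_\rho,
\]
where the norm of a row is the maximum of the norms of its entries. This
Banach space is stable under $d/dt$ and $\psi$. The map $\psi$ sends
$A_\rho$ boundedly into $A_{\rho^q}$, and the inclusion
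$A_{\rho^q} \to A_\rho$ is a limit of maps of finite rank. So by
\eqref{eq:coord}, $\psi$ is compact on $M_\rho$.

The following lemma plays the role of \cite[Corollary~8.2]{dej} and
\cite[Lemma~4.2]{ked-ff}. It is the only place where we use that the
coefficients of elements of $M$ tend to $0$.

\begin{lemma} \label{lem:psi}
The space $M_\rho$ contains the constant series $1$. On the subspace
$M_\rho^0 = \{m \in M_\rho: \ct(m) = 0\}$, which contains $tM_\rho$, the
norm of $\psi^n$ tends to $0$.
\end{lemma}
\begin{proof}
Write $M_\rho = V' \oplus V''$ by applying Proposition~\ref{prop:riesz} to
$\psi$. For $m \in V'$, the elements $\psi^{-n} m$ of $V'$ lie in a finitely
generated $\calO$-submodule of $T$, so their coefficients tend to $0$
uniformly in $n$. The coefficient of $t^i$ in $m$ has the same absolute
value as that of $t^{iq^n}$ in $\psi^{-n} m$, so it vanishes for $i>0$.
Hence $V' \subseteq K$.

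For $m \in V''$ we have $|\ct(m)| = |\ct(\psi^n m)| \to 0$, since $\ct$ is
bounded on $M_\rho$. Hence $V'' \subseteq M_\rho^0$. Finally
$M_\rho^0 \neq M_\rho$, because some derivative of $f_1$ has nonzero
constant term. This forces $V' = K$ and $V'' = M_\rho^0$.
\end{proof}

We write $\one$ for the series $1$ regarded as a vector in $M_\rho$.

We now pass to the circle of radius $\rho$. Let $R$ be the Banach algebra of
series $\sum_{i \in \ZZ} c_i t^i$ with $|c_i| \rho^i \to 0$ as
$i \to \pm\infty$. Since $\rho \notin p^\QQ$, a nonzero element of $R$ has a
unique term of largest norm, and so can be inverted by a geometric series.
Thus $R$ is a field. Put
\[
N = R \otimes_{A_\rho} M_\rho.
\]
Its elements are formal expressions $\ba\bff$ with $\ba \in R^r$, normed by
$|\ba|_\rho$. The subspace $M_\rho[1/t]$ of $N$ is also a subspace of
$K((t))$, but we do not regard general elements of $N$ as series. The first
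formula of \eqref{eq:coord} extends $\theta$ to a bounded map on $N$
satisfying the Leibniz rule.

\begin{lemma} \label{lem:log}
There is no $y \in N$ with $\theta^r y = \one$.
\end{lemma}
\begin{proof}
Suppose there is, and put $y_i = \theta^{r-i} y$ for $0 \leq i \leq r$. Then
$y_0 \neq 0$, $\theta y_0 = 0$ and $\theta y_i = y_{i-1}$ for $i>0$. Since
$\dim_R N = r$, there is a least $h \geq 1$ admitting a relation
$y_h = \sum_{i<h} x_i y_i$ with $x_i \in R$, and $y_0, \dots, y_{h-1}$ are
linearly independent. Applying $\theta$ and comparing coefficients of
$y_{h-1}$ gives $\theta x_{h-1} = 1$ in $R$. But every element of $\theta R$
has constant term $0$.
\end{proof}

Let $N' \subset N$ consist of the $\ba\bff$ for which $\ba$ converges on the
annulus $\rho \leq |t| \leq \rho^q$, with norm
$\max(|\ba|_\rho, |\ba|_{\rho^q})$. The formulas \eqref{eq:coord} define
bounded maps $\theta: N' \to N'$ and $\varphi: N' \to N$. The identity
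$\theta\varphi = q\varphi\theta$ holds on $N'$, because it holds on the
dense subspace where $\ba$ is a row of Laurent polynomials. Also
$\psi M_\rho \subseteq N'$; in particular $\one = \psi \one \in N'$.

For $z = \ba\bff \in N$, let $[z]$ be obtained by deleting all positive
powers of $t$ from the coordinate row $\ba$. Put $W = [N]$, so that
\[
N = W \oplus tM_\rho.
\]
We have $W \subset N'$, and the norms of $N$ and $N'$ agree on $W$. Define
operators on $W$ by
\[
\otheta z = [\theta z], \qquad \ophi z = [\varphi z].
\]
The operator $\ophi$ is a limit of operators of finite rank, because
$|\varphi(t^{-i})|_\rho / |t^{-i}|_\rho \to 0$ as $i \to +\infty$; so it is
compact. Since $G$ and $\Phi$ involve no negative powers of $t$, we have
$[\theta z] = \otheta [z]$ for $z \in N$ and $[\varphi z] = \ophi [z]$ for
$z \in N'$. Consequently
\begin{equation} \label{eq:W}
\otheta^r \circ (q^{-r} \ophi) = \ophi \circ \otheta^r, \qquad
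\ophi [\one] = [\one].
\end{equation}

We next show that Lemma~\ref{lem:log} survives truncation, for vectors on
which Frobenius is as small as it would be on $(\log t)^r$.

\begin{prop} \label{prop:log}
If $z \in W$ and the sequence $z_n = (q^{-r}\ophi)^n z$ is bounded, then
$\otheta^r z \neq [\one]$.
\end{prop}
\begin{proof}
Suppose $\otheta^r z = [\one]$. By \eqref{eq:W}, $\otheta^r z_n = [\one]$
for all $n \geq 0$. Hence
\[
b_n = \theta^r z_n - \one, \qquad c_n = \varphi z_n - q^r z_{n+1}
\]
are bounded sequences in $tM_\rho$, and $b_n \in N'$. From
$\theta^r \varphi = q^r \varphi \theta^r$ and $\varphi \one = \one$ we get
\[
\theta^r c_n = q^r (\varphi b_n - b_{n+1}).
\]
This is an identity between power series in $M_\rho$. Applying
$q^{-r}\psi^{n+1}$ and using \eqref{eq:comm}, we find
\[
\theta^r (q^{rn} \psi^{n+1} c_n) = \psi^n b_n - \psi^{n+1} b_{n+1}.
\]
By Lemma~\ref{lem:psi}, $\psi^n b_n \to 0$ and the sum
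$c = \sum_{n \geq 0} q^{rn} \psi^{n+1} c_n$ converges in $M_\rho$. Summing
over $n$ gives $\theta^r c = b_0$. Thus $\theta^r (z - c) = \one$, contrary
to Lemma~\ref{lem:log}.
\end{proof}

\section{Overconvergence on the line} \label{sec:line}

We can now prove the one variable theorem, by extending the constant term to
a bounded functional on $N$.

\begin{theorem} \label{thm:line}
If $d=1$ and $\sigma$ is bijective, then every admissible module $M$ is
contained in $T^\dagger$.
\end{theorem}
\begin{proof}
We may assume $M \neq 0$ and use the notation of Section~\ref{sec:log}. Let
$e$ and $e'$ be the projectors on $W$ that Corollary~\ref{cor:proj} attaches
to $\ophi$ and $q^{-r}\ophi$. By \eqref{eq:W} and parts (ii) and (iii) of
the corollary, $[\one] \in eW$ and $e\otheta^r W = \otheta^r e' W$. By part
(i) and Proposition~\ref{prop:log}, $[\one] \notin \otheta^r e'W$. So there
is a linear functional $\ell$ on the finite dimensional space $eW$ that
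kills $e\otheta^r W$ and sends $[\one]$ to $1$. Define
\[
\lambda: N \to K, \qquad \lambda(z) = \ell(e[z]).
\]
This is a bounded linear functional with $\lambda(\one) = 1$ and
$\lambda \circ \theta^r = 0$. We claim that $\lambda = \ct$ on
$M_\rho[1/t]$.

First let $m = \ba\bff \in M_\rho$, and put $\bb = \ba\Phi^{-1}$. By
\eqref{eq:coord},
\[
m - \varphi\psi m = (\bb - \varphi\psi \bb)\Phi\bff \in tM_\rho,
\]
so $[m] = \ophi[\psi m]$. Iterating and applying $e$, we obtain
\[
e[m] = \ophi^{\,n} e[\psi^n m] \qquad (n \geq 0).
\]
If $m \in M_\rho^0$, the right side tends to $0$, by Lemma~\ref{lem:psi} and
the boundedness of the $\ophi^{\,n}$ on $eW$. Thus $\lambda$ vanishes on
$M_\rho^0$. As $\lambda(\one) = 1$, we have $\lambda = \ct$ on $M_\rho$.

Next let $i \geq 1$. Since $M_\rho$ is stable under $d/dt$, the map $\theta$
acts on $t^{-i}M_\rho/t^{1-i}M_\rho$ as the nonzero scalar $-i$. Hence
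\[
t^{-i} M_\rho = \theta^r (t^{-i} M_\rho) + t^{1-i} M_\rho.
\]
Both $\lambda$ and $\ct$ kill the first summand, so the claim follows by
induction on $i$.

For $m \in M_\rho$, the coefficient of $t^i$ in $m$ is therefore
$\lambda(t^{-i} m)$, which has absolute value at most
$\|\lambda\|\, \|m\|\, \rho^{-i}$. In particular
$f_1, \dots, f_r \in T^\dagger$.
\end{proof}

Two standard examples show the role of the hypotheses. For
$f = \sum_{n \geq 0} p^n t^{q^n}$, the module $T^\dagger + T^\dagger f$
satisfies every condition except stability under $d/dt$. If $\varpi \in K$
is fixed by $\sigma$ and $\varpi^{p-1} = -p$, the module
$T^\dagger \exp(\varpi t)$ satisfies every condition except that its
elements merely have bounded coefficients; here Lemma~\ref{lem:psi} fails.
Neither module is contained in $T^\dagger$.

\section{From the line to the general case} \label{sec:global}

We finish with Kedlaya's reduction \cite[Section~7]{ked-ff}, which pushes
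the problem forward to an affine space and treats the variables one at a
time. Because we work with modules of functions, we do not need to know that
projective $T^\dagger$-modules are free. From now on, $d$ and $\sigma$ are
arbitrary.

\begin{prop} \label{prop:several}
Every admissible module $M \subseteq T$ is contained in $T^\dagger$.
\end{prop}
\begin{proof}
We may assume $d \geq 1$. Fix an index $i$, and let $S$ be the Tate algebra
over $K$ in the variables other than $t_i$. Its Gauss norm is
multiplicative, takes values in $|K|$, and is preserved by $\varphi$. Let
$L$ be the completion of the direct limit of
\[
\Frac S \xrightarrow{\varphi} \Frac S \xrightarrow{\varphi} \cdots,
\]
and embed $S$ in $L$ through the first term. Then $L$ is a complete
discretely valued field, and $\varphi$ extends to a bijective Frobenius lift
on $L$.

The inclusion $T = S\langle t_i \rangle \subseteq L\langle t_i \rangle$
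commutes with $\varphi$ and $\partial_i$, and carries $T^\dagger$ into
$L\langle t_i \rangle^\dagger$. So the $L\langle t_i \rangle^\dagger$-span
of $M$ is an admissible submodule of $L\langle t_i \rangle$. By
Theorem~\ref{thm:line} over $L$, we have
$M \subseteq L\langle t_i \rangle^\dagger$.

Let $\sum_I c_I t^I \in M$. Applying the above to each $i$, we find $C>0$
and $s>1$ with $|c_I| \leq C s^{-I_i}$ for all $I$ and $i$. Since
$\max_i I_i \geq |I|/d$, this gives $|c_I| \leq C s^{-|I|/d}$.
\end{proof}

The geometric input is due to Kedlaya \cite{ked-etale}. We include the short
proof given by Achinger \cite[Section~5]{ach}, which adapts Nagata's proof
of Noether normalization.

\begin{lemma}[Kedlaya, Achinger] \label{lem:etale}
A smooth $k$-scheme has a basis of affine open subsets each of which is
finite \'etale over an affine space.
\end{lemma}
\begin{proof}
There is a basis of nonempty opens $\Spec C$ for which $\Omega^1_{C/k}$ has
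a basis $dx_1, \dots, dx_d$ with $x_i \in C$, where $d = \dim C$. Extend the
list to $x_1, \dots, x_n$ so that $C$ is finite over $k[x_1, \dots, x_n]$.
If $n>d$, there is a nontrivial polynomial relation $Q(x_1, \dots, x_n)=0$
over $k$. Choose a multiple $h$ of $p$ greater than $\deg Q$, and put
$x_i' = x_i - x_n^{h^i}$ for $i<n$. Distinct monomials of $Q$ contribute
distinct degrees in $Y$ to
\[
Q(x_1' + Y^h, \dots, x_{n-1}' + Y^{h^{n-1}}, Y),
\]
so this polynomial has leading coefficient in $k^\times$. It has $x_n$ as a
root, so $C$ is finite over $k[x_1', \dots, x_{n-1}']$. Moreover
$dx_i' = dx_i$, since $p$ divides $h$. Repeating this step, we reach $n=d$.
The resulting map $\Spec C \to \AAA^d$ is finite and \'etale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By property (a) of Section~\ref{sec:def}, it suffices to show that
$H^0_F(U, \calE) \to H^0_F(U, j^*\calE)$ is bijective for every
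overconvergent $\calE$ and every $U$ in some basis of open subsets of $X$.
By Lemma~\ref{lem:etale} and property (b), we may assume $U = X = \AAA^d$.
Let $E$ be the module attached to $\calE$ in (c). As $E$ is projective, it
injects into $E \otimes_{T^\dagger} T$, and this gives injectivity.

For surjectivity, let $v \in E \otimes_{T^\dagger} T$ satisfy $\nabla v = 0$
and $Fv = v$. Equip $E^\vee = \Hom_{T^\dagger}(E, T^\dagger)$ with the dual
connection and Frobenius, and put
\[
M = \{\langle w, v \rangle: w \in E^\vee\} \subseteq T.
\]
We have
$\partial_i \langle w, v \rangle = \langle \nabla_{\partial_i} w, v \rangle$
and $\varphi \langle w, v \rangle = \langle Fw, v \rangle$. Since $E^\vee$
is finitely generated and is generated by $F(E^\vee)$, the module $M$ is
admissible. By Proposition~\ref{prop:several}, $M \subseteq T^\dagger$. Thus
$v$ lies in $\Hom_{T^\dagger}(E^\vee, T^\dagger) = E$, as required.
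\end{proof}

\end{document}
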